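\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\epsilon}
\begin{document}
\title[Maximal weight and even gaps]{The maximal weight of a numerical
semigroup with a given number of even gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Torres bounded the weight of a numerical semigroup of genus $g$ in terms of
its number $\rho$ of even gaps. His upper bound is sharp for $g\ge3\rho$. We
determine the maximal weight, up to $o(g^2)$, in the whole range
$0\le\rho\le2g/3$. It is piecewise quadratic, with infinitely many pieces.
For $g\ge2\rho$ we also prove an exact bound, valid in every genus, and
realize its extremal values on double coverings of curves.
\end{abstract}
\maketitle
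\setcounter{section}{-1}

\section{Introduction}
Let $H$ be a numerical semigroup with gaps $\ell_1<\dots<\ell_g$. Its
\emph{weight} is $w(H)=\sum(\ell_i-i)$. We write $\rho$ for the number of even
gaps; one always has $3\rho\le2g$ \cite[Lemma 1.1]{To}. If $H$ is the
Weierstrass semigroup at a ramification point of a double covering of a complex
curve, then $\rho$ is the genus of that curve.

Extending work of Kato \cite{K} and Garcia \cite{G}, Torres characterized
$\gamma$-hyperelliptic semigroups and double coverings of large genus by
their weights \cite[\S\S3.2, 3.3]{To}. The characterization rests on the bounds
\begin{equation}\label{torres}
\binom{g-2\rho}2\le w(H)\le\binom{g-2\rho}2+2\rho^2\qquad(g\ge2\rho),
\end{equation}
and on the bound $w(H)\le g(g-1)/3$, valid when $\rho$ exceeds about $g/6$.
The lower bound in (\ref{torres}) holds, and is attained, for all $g$ and
$\rho$. The upper bound is attained only if $g\ge3\rho$. For $g<2\rho$ Torres
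gave another estimate, and pointed out that his method is far from sharp there.
Weights were studied further by means of even gaps in \cite{OTV}. Analogues of
(\ref{torres}) are known for the $K$-weight \cite{CM} and for triple coverings
of large genus \cite{BC}. As far as we know, the largest weight $W(g,\rho)$ of
a semigroup with given $g$ and $\rho$ has not been determined for $g<3\rho$.

We show (Theorem \ref{main}) that, for all $0\le\rho\le2g/3$,
$$W(g,\rho)=\tfrac12(g-2\rho)^2+E(g,\rho)+o(g^2),$$
where, with $e=2g-3\rho$ and $r=\rho/g$,
\begin{equation}\label{E}
E(g,\rho)=\begin{cases}
2\rho^2&\text{if }0\le r\le1/3,\\
\rho^2+(g-2\rho)^2&\text{if }1/3\le r\le(6-\sqrt3)/11,\\
\frac43\rho^2&\text{if }(6-\sqrt3)/11\le r\le1/2,\\
\frac43e^2&\text{if }1/2\le r\le6/11,\\
\frac12\rho^2+\frac56(2e-\rho)^2&\text{if }6/11\le r\le4/7,\\
\rho e-2e^2\min\{\delta_{m+1},\delta_{2m}\}&\text{if }4/7\le r<2/3,
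\end{cases}
\end{equation}
and $E=0$ if $r=2/3$. In the last line
$$\theta=\frac{2(g-\rho)}e,\qquad m=\lfloor\theta\rfloor,\qquad
\delta_n=\frac{(n-\theta)(2\theta-n)}{2n}.$$
The function $E$ is continuous, and its first line is the bound of Torres. Thus
we obtain the asymptotically optimal form of (\ref{torres}) with no relation
imposed between $g$ and $\rho$. It tells which values of $\rho$ are compatible
with a given large weight. For example, if $x>5/18$ is fixed, $g$ is large and
$w(H)\ge xg^2$, then $r<1/6$ or $0.452<r<0.515$. We do not determine the lower
order terms of $W$ in general.

In \S2 we prove an inequality without error term for $g\ge2\rho$, which is the
range that occurs for ramified double coverings. The range $g<2\rho$ is treated
in \S3, and in \S4 we turn to curves. The main tool, recalled in \S1, is the
theorem of Lev and Smeliansky on sums of two sets. The use of such inverse
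theorems for semigroups goes back to \cite{To}, where Freiman's theorem is
applied; see also \cite{Br}. The diagrams we use are those of \cite{BM}, and the
splitting of $H$ into its even and odd parts is taken from \cite{To,BT}.

\section{Preliminaries}
We fix the following notation.
\begin{itemize}
\item $0\in\N$, $x^+=\max\{x,0\}$, and $\binom x2=x(x-1)/2$ for every integer $x$.
\item For a cofinite set $A\subseteq\N$, the \emph{gaps} are the elements of
$\N\setminus A$, and $g(A)$ is their number. The \emph{size} $s(A)$ is the number
of pairs $x<y$ with $x\in A$, $y\notin A$. It equals the sum of the gaps minus
$\binom{g(A)}2$. In particular $s(H)=w(H)+g$.
\item $A$ is a \emph{module} over a semigroup $T$ if $A+T\subseteq A$.
\item $T=\{x:2x\in H\}$ and $M=\{x:2x+1\in H\}$. These sets have $\rho$ and
$\sigma:=g-\rho$ gaps. We put $\Lambda=s(T)+s(M)$ and $N(x)=|T\cap[0,x]|$.
\end{itemize}
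A pair $(T,M)$ comes from a semigroup if and only if $T$ is a semigroup, $M$ is a
$T$-module and $M+M+1\subseteq T$.

Let $A_i=\{x:kx+i\in A\}$ for $0\le i<k$. Summing the gaps class by class gives
the classical core--quotient formula for partitions (cf.\ \cite[\S2.7]{JK}):
\begin{equation}\label{core}
s(A)=k\sum_is(A_i)+\sum_{i<j}\binom{g(A_i)-g(A_j)}2.
\end{equation}
For $A=H$ and $k=2$ it reads
\begin{equation}\label{wL}
w(H)=\binom{g-2\rho}2-2\rho+2\Lambda.
\end{equation}

Let $A\subseteq C$ be cofinite, let $x_1<x_2<\cdots$ be the elements of $A$, and
let $y_1>y_2>\cdots$ be the gaps of $C$. The \emph{diagram} of $(A,C)$ is
$\Pi=\{(i,j):x_i<y_j\}$, and its \emph{differences} are the numbers $y_j-x_i$ with
$(i,j)\in\Pi$. Since $|Y-X|\ge|X|+|Y|-1$ for nonempty finite sets of integers,
a diagram with at most $n$ distinct differences satisfies
\begin{equation}\label{stair}
i+j\le n+1\quad\text{for all }(i,j)\in\Pi.
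\end{equation}
If $A=C$ is a module over a semigroup of genus $n$, the differences are gaps of
that semigroup, so $s(A)=|\Pi|\le\binom{n+1}2$. In general, for $v\in C\setminus A$
let $i(v)$ be the number of elements of $A$ below $v$, and $j(v)$ the number of gaps
of $C$ above $v$. Then
\begin{equation}\label{mixed}
s(A)=|\Pi|+\sum_vi(v),\qquad s(C)=|\Pi|+\sum_vj(v).
\end{equation}

\begin{lemma}[Lev--Smeliansky \cite{LS}]\label{LS}
Let $U,V\subseteq\N$ be finite sets containing $0$, with $\max V\le\max U=l$ and
$\gcd U=1$. Then
$$|U+V|\ge\min\{l+|V|,\ |U|+2|V|-2-\eta\},$$
where $\eta=1$ if $\max V=l$, and $\eta=0$ otherwise.
\end{lemma}

\begin{lemma}\label{diag}
Suppose that the differences of $\Pi$ lie in a set $G\subseteq[1,2n-1]$ with
$|G|\le n$. Then one of the following holds.
\begin{itemize}
\item[(a)] Every $(i,j)\in\Pi$, except possibly $i=j=n/3+1$, satisfies
$i+j+\min\{i,j\}\le n+2$. (There are $\lfloor(n+1)^2/3\rfloor$ pairs of positive
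integers which satisfy this inequality.)
\item[(b)] $|\Pi|\le n^2/3+1$.
\item[(c)] For some $(i,j)\in\Pi$ with $i+j+\min\{i,j\}\ge n+3$, the numbers
$x_1,\dots,x_i$ have the same parity, and so do $y_1,\dots,y_j$. In particular
$G$ has at least $i+j-1>2n/3$ elements of one parity.
\end{itemize}
\end{lemma}
\begin{proof}
If (a) fails, it fails at a maximal element $(i,j)$ of $\Pi$. Then
$i+j\ge2n/3+2$, and $i,j\ge2$ by (\ref{stair}). Let $X=\{x_1,\dots,x_i\}$ and
$Y=\{y_1,\dots,y_j\}$, and let $d$ be the greatest common divisor of all
differences within $X$ and within $Y$. The set $Y-X\subseteq G$ lies in one class
modulo $d$, so $d(i+j-2)\le2n-2$ and $d\le2$. If $d=2$ we have (c).

Let $d=1$. Translate $-X$ and $Y$ to sets $U,V$ with minimum $0$, named so that
$\max V\le\max U=l$, and $|V|\ge|U|$ in case of equality. If $\gcd U>1$, then $V$
meets two classes modulo $\gcd U$, and $|U+V|\ge2|U|+|V|-2>n$, which is
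impossible. So Lemma \ref{LS} applies. Its second term exceeds $n$, because (a)
fails at $(i,j)$. Hence $l+|V|\le n$; that is, $U$ omits at most
$h:=n+1-i-j\le\min\{i,j\}-2$ integers of $[0,l]$.

The same holds for $V$ in $[0,l']$, where $l'=\max V$ (cf.\ \cite{St}). Indeed, $U$
meets at least $l'-h$ classes modulo $l'$ and $V$ meets $|V|-1>h$ classes. So
$U+V$ meets every class, and $n\ge|U+V|\ge|U|+l'$ because $0,l'\in V$.

Since $(i,j)$ is maximal, each further column of $\Pi$ comes from an integer
omitted by $X$, and each further row from an integer omitted by $Y$. Therefore
$|\Pi|\le ij+(i+j-2)h$. With $p=i+j$ this is at most
$p^2/4+(p-2)(n+1-p)\le n^2/3+1$.
\end{proof}

Let $k\ge1$ and $B\in\N$. Let $\gamma$ be the number of gaps of $T$ divisible by
$k$, and $\xi$ the number of elements of $T\cap[0,B]$ not divisible by $k$. We call
$T$ \emph{$k$-structured at $B$} if
$$T\cap[0,B/2]\subseteq k\N\qquad\text{and}\qquad2\gamma+\xi\le B/2k.$$
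In that case $T$ contains all multiples of $k$ from $B/2$ on, and
$N(B)=B/k-\gamma+\xi+O(1)$.

\begin{lemma}\label{dich}
If $T$ is not $k$-structured at $B$ for any $k$, then
$$2N(x)+N(B-x)\le N(B)+3\qquad(0\le x\le B/2).$$
\end{lemma}
\begin{proof}
Suppose that this fails at $x$. Put $X=T\cap[0,x]$, $Y=T\cap[0,B-x]$, $k=\gcd Y$
and $l=\max Y/k$. We have $|X+Y|+\xi\le N(B)<|Y|+2|X|-3$, so Lemma \ref{LS} gives
$l+|X|+\xi<|Y|+2|X|-3$. Thus the number $h=l+1-|Y|$ of gaps of the semigroup
$T/k=\{y:ky\in T\}$ below $l$ satisfies $h+\xi<|X|-2$. If $y$ were the least gap of
$T/k$ above $l$, then $y-X/k$ would contain $|X|-1>h$ gaps below $l$. Hence
$h=\gamma$. Now $|X|>\gamma$ implies $x/k\ge2\gamma$ and $|X|\le x/k+1-\gamma$. So
$2\gamma+\xi<x/k$, and $T$ is $k$-structured at $B$.
\end{proof}

\section{The range $g\ge2\rho$}
\begin{theorem}\label{exact}
Let $H$ have genus $g\ge2\rho$, and put $q=\min\{\rho,g-2\rho\}$. Then
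$$w(H)\le\binom{g-2\rho}2+
\max\Big\{\rho(\rho-1)+q(q+1),\ \frac{2\rho(2\rho+1)}3\Big\}.$$
\end{theorem}
For $\rho\ge2$ and $g<3\rho$ this is strictly stronger than (\ref{torres}). The
proof needs a version for modules of the bound $g(g-1)/3$. In this section
$\gamma$ is the number of even gaps of $T$.

\begin{lemma}\label{module}
If $\rho<3\gamma$, then every $T$-module $A$ has $s(A)\le\rho(\rho+2)/3$.
\end{lemma}
\begin{proof}
We have $\gamma\ge1$, hence $\rho\ge2$ and $2\notin T$. Apply Lemma \ref{diag} to
$(A,A)$ and the gaps of $T$. Case (c) cannot occur, since $\gamma\le2\rho/3$ and
$\rho-\gamma<2\rho/3$. In case (b) we are done. In case (a),
$s(A)>\rho(\rho+2)/3$ would force every pair allowed by (a) to lie in $\Pi$. Then
$(1,\rho)\in\Pi$ shows that $A$ is a translate of $T$, and $(2,\rho-2)\in\Pi$ shows
that $3\in T$ (this is automatic if $\rho=2$). Let $b,c$ count the gaps of $T$ in
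the classes $1,2$ modulo $3$, so that $c\le2b$ and $b\le2c+1$. By (\ref{core}),
$3s(T)-\rho(\rho+2)=(2b-c)(b-2c-1)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof (Theorem \ref{exact})]
By (\ref{wL}) we must show that $\Lambda$ is at most the larger of
$\binom{\rho+1}2+\binom{q+1}2$ and $\frac23\rho(\rho+2)$. If $\rho<3\gamma$, apply
Lemma \ref{module} to $T$ and to $M$.

Let $\rho\ge3\gamma$. Let $g_i$ count the gaps of $H$ in the class $i$ modulo $4$,
so $g_0=\gamma$ and $g_2=\rho-\gamma$. Each class is a module over a semigroup of
genus $\gamma$. Suppose that $g_1\le g_3$, and put $j=g_3-g_1$. The class $1$ has
$\gamma-y$ gaps above its least element, for some $0\le y\le\gamma$. Adding that
element to the classes $1$ and $2$ gives
$$g_2\le2g_1-(\gamma-y),\qquad g_3\le g_2+g_1-(\gamma-y).$$
If $g_1>g_3$, put $j=g_1-g_3-1$. The same inequalities then hold with $1$ and $3$
exchanged, and with $1$ added to the right-hand sides. In both cases
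$j\le p+y$, where $p=\min\{g-2\rho,\rho-2\gamma\}\le q$.

By (\ref{stair}) the chosen class has size at most $\binom{\gamma+1}2-\binom{y+1}2$.
So (\ref{core}) gives
\begin{align*}
\Lambda&\le\binom{\rho-2\gamma+1}2+\binom{p+y+1}2+4\gamma(\gamma+1)-y(y+1)\\
&\le\binom{\rho+1}2+\binom{p+1}2+\frac\gamma2(7\gamma+5-2\rho).
\end{align*}
Here we used $py-\binom{y+1}2\le(\rho-2\gamma)\gamma-\binom{\gamma+1}2$, which holds as
$y\le\gamma\le\rho-2\gamma$. This proves the theorem if $\gamma=0$ or
$2\rho\ge7\gamma+5$. Otherwise $3\gamma\le\rho\le\frac72\gamma+2$, and
$p\le\rho-2\gamma$ yields
$$\Lambda-\tfrac23\rho(\rho+2)\le
\tfrac13\rho^2-3\rho\gamma+\tfrac{11}2\gamma^2-\tfrac13\rho+\tfrac32\gamma.$$
The right-hand side is convex in $\rho$. At the two ends of the interval it equals
$-\binom\gamma2$ and $\frac23-\gamma-\frac{11}{12}\gamma^2$, so it is not positive.
\end{proof}

\begin{remark}\label{sharp}
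Both terms of the maximum occur.

(i) The first is attained, for all $g\ge2\rho$, by $T=\langle2,2\rho+1\rangle$ and
$M=(\sigma-q)+\langle2,2q+1\rangle$. These semigroups contain $4$
(cf.\ \cite[Remark 3.1.3]{To}).

(ii) The second is attained by $T=\langle3,\rho+1\rangle$ and $M=(g-2\rho)+T$,
provided that $g-2\rho\equiv1$ and $\rho\not\equiv2\pmod3$. These are numerical
duplications in the sense of \cite{DS}.
\end{remark}

\section{The whole range}
\begin{theorem}\label{main}
Let $E$ be as in \textup{(\ref{E})}. As $g\to\infty$, uniformly for
$0\le\rho\le2g/3$,
$$W(g,\rho)=\tfrac12(g-2\rho)^2+E(g,\rho)+o(g^2).$$
\end{theorem}
By (\ref{wL}), the assertion is that the maximum of $\Lambda$ is $E/2+o(g^2)$.
Note that $e=2\sigma-\rho$, $\theta=2\sigma/e$, and
\begin{equation}\label{dn}
\delta_n=\frac\theta2-\frac n2\Big(\frac{\theta^2}{n^2}+\Big(1-\frac\theta n\Big)^2\Big).
\end{equation}

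\subsection{The lower bound}
Every pair $(g,\rho)$ with $3\rho\le2g$ occurs: take $T=\{0\}\cup(\rho,\infty)$ and
$M=[\sigma,\infty)$. This settles the case $r\to2/3$, and Remark \ref{sharp}(i)
settles $r\le(6-\sqrt3)/11$.

We may delete from $H$ its least odd non-gap, or that one and then the least
positive even one. This changes $(\rho,\sigma)$ by $(0,1)$ or $(1,1)$, and the
weight by $O(g)$. Since $E$ is continuous and homogeneous, it is therefore enough
to realize $(\rho,\sigma)$ up to $O(1)$, for each fixed $r$ in a dense set. For
$r<1/2$ we use Remark \ref{sharp}(ii).

For $1/2<r<4/7$, let $u$ be an odd multiple of $3$, let $3\nmid b$, and put
$M=\frac{u-1}2+\langle3,b\rangle$. Up to lower order terms we have the following.
\begin{itemize}
\item $T=\{0\}\cup(u+\langle3,b\rangle)$ gives $\rho=u+b$, $e=b$ and
$\Lambda=\frac23e^2$.
\item $T=3\N\cup(u+\langle3,b\rangle)$ gives $\rho=\frac23u+b$, $2e-\rho=b$ and
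$\Lambda=\frac14\rho^2+\frac5{12}b^2$.
\end{itemize}

For $\theta>3$ not an integer, and $n\in\{m+1,2m\}$, take $M=[\sigma,\infty)$ and
$$T=n\N\cup(b+n\N)\cup(2\sigma,\infty),$$
where $b\equiv\lfloor n/2\rfloor\pmod n$ and $b=4\sigma-ne+O(1)$. This is a
semigroup, since $2b>2\sigma$ if $n=m+1$, and $n\mid2b$ if $n=2m$. It has
$\rho+O(1)$ gaps. By (\ref{core}) and (\ref{dn}),
$\Lambda=\rho e/2-\delta_ne^2+O(g)$.

\subsection{Cutting the semigroup}
By Theorem \ref{exact} it remains to bound $\Lambda$ from above when $g\le2\rho$.
Let $u$ be the least odd non-gap of $H$, and put
$$A'=M-\min M,\qquad C=\{x\in\N:u+x\in T\}.$$
Then $T\subseteq A'$, $A'+A'\subseteq C$ and $C+T\subseteq C$. Let $\ell$ be the
largest gap of $C$, or $-1$ if there is none. Choose $A\subseteq\N$ maximal subject to
$$A'\cup(\ell,\infty)\subseteq A,\qquad A+A\subseteq C.$$
Then $A\subseteq C$, and $A$ is a $T$-module by maximality. Put
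\begin{gather*}
a=g(A),\quad z=|C\setminus A|,\quad\kappa=a+z,\quad\ep=|A\setminus A'|,\\
\nu=N(u),\quad S=s(A)+s(C).
\end{gather*}
Note that $z\le a$. The map $x\mapsto\ell-x$ takes $A\cap[0,\ell]$ into the gaps
of $A$. So this set has at most $a$ elements, and $\ell<2a$.

It suffices to prove the bound along a subsequence of any given sequence of
semigroups with $g\to\infty$. Divide lengths and cardinalities by $g$, and sizes by
$g^2$. After passing to subsequences, all these quantities converge, and counting
functions such as $N$ converge locally uniformly to monotone $1$-Lipschitz
functions. \emph{From now on the same letters denote the limits.} Thus errors $O(1)$
in lengths and $O(g)$ in sizes disappear. We have $N(x)+N(y)\le N(x+y)$,
$N(2\sigma)=e$, and
\begin{equation}\label{rel}
2\sigma=u+2a+2\ep,\qquad\rho=u-\nu+a-z,\qquad e=\nu+2\ep+\kappa.
\end{equation}
Since $\sigma\ge e$, it follows that $u\ge2\ep$. Define
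$$R(x)=\min\{(\ep-N(x))^+,\,u-x\},\qquad I=\int_0^u(N+R).$$

\begin{lemma}\label{cut}
$\Lambda\le I-\frac12(\nu^2+\ep^2)+\nu(a-z)+\ep a+S$.
\end{lemma}
\begin{proof}
Splitting $T$ at $u$ gives $s(T)=\int_0^uN-\nu^2/2+\nu(a-z)+s(C)$. Now consider
the pairs $x<y$ counted by $s(M)=s(A')$. At most $s(A)$ of them have $y\notin A$,
and at most $\ep a$ have $y\in A$ and $x\le\ell$. The others have $x>\ell$.

Let $R_0(x)$ count the gaps of $A'$ above $\ell+x$, and put $\ep_0=R_0(0)\le\ep$.
These are gaps of $T$, so $R_0(x)\le u-x$. If $R_0(x)>0$, subtract the elements of
$T\cap(0,x]$ from the least of them. This gives $N(x)$ gaps of $A'$ in
$(\ell,\ell+x]$, so $R_0(x)\le\ep_0-N(x)$. The number $\int R_0-\ep_0^2/2$ of
remaining pairs is therefore at most the value at $\eta=\ep_0$ of
$$\int_0^u\min\{(\eta-N(x))^+,u-x\}\,dx-\eta^2/2.$$
This is nondecreasing for $\eta\le u/2$, because for $0\le x<\eta$ the integrand has
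derivative $1$ in $\eta$. So we may replace $\ep_0$ by $\ep$.
\end{proof}

If $e=0$, then $\nu=\ep=a=0$ and the lemma gives $\Lambda=0$. So we may rescale to
$e=1$. Then $\theta=2\sigma=\rho+1\ge2$. With $D=\rho/2-\Lambda$, we must prove
that $D\ge\delta$, where
$$\delta=\begin{cases}
\min\{\frac13-\frac t2,\ \frac t2-\frac23t^2\}&\text{if }\theta=3-t<3,\\
\min\{\delta_{m+1},\delta_{2m}\}&\text{if }\theta\ge3.\end{cases}$$
Put $\rho'=u-\nu=\rho-\kappa+2z$, $e'=\nu+2\ep=1-\kappa$ and
$$D'=\tfrac12\rho'e'-I+\tfrac12(\nu^2+\ep^2).$$
Note that $\rho'\ge\rho e'$. By (\ref{rel}), Lemma \ref{cut} can be written in either
of the forms
\begin{align}
D&\ge\sigma-I-2\nu(a+\ep)-\tfrac32\ep^2-3a\ep-2\ep z-\tfrac12\kappa^2-S,\label{D1}\\
D&\ge D'+\tfrac12\kappa(\rho-1+\kappa)+\nu z+\ep a-S.\label{D2}
\end{align}
The next two lemmas estimate $S$ and $D'$. Let $\alpha$ be the number of even gaps
of $A$, and $\beta$ the number of odd elements of $C\setminus A$. In $[0,2a]$ the
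sets $A$ and $C$ have $\alpha$ and $\alpha+\beta$ odd elements. Hence
\begin{equation}\label{ab}
T\text{ has }\alpha+\beta\text{ even elements in }[u,u+2a].
\end{equation}

\begin{lemma}\label{middle}
We have $S\le a\kappa$. If $S>\frac23\kappa^2$, then:
\begin{itemize}
\item[(i)] $9\alpha<a$, \ $6\alpha+3\beta<a$, \ $z\le\alpha+\beta$, \ $u\ge2a-4\alpha$;
\item[(ii)] $S\le a\kappa-3a\alpha$;
\item[(iii)] $S+\int_0^{2a}N\le a\kappa-\frac12z^2-G$, where
$G=\alpha(2a-8\alpha-6\beta)\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
The differences of the diagram $\Pi$ of $(A,C)$ are gaps of $A$. So (\ref{stair})
and (\ref{mixed}) give $S\le2|\Pi|+az\le a\kappa$. If $S>\frac23\kappa^2$, then
$|\Pi|>a^2/3$, and case (c) of Lemma \ref{diag} holds with $n=a$. There
$x_1=0,\dots,x_i$ are even. If $y_1=\ell$ were even, $A$ would have (in exact counts)
at least $i+j-1$ even gaps and $i-1$ odd gaps, contrary to $2i+j\ge a+3$. So $\ell$
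is odd and $\alpha\le a/3$.

Put $\beta'=z-\beta\le\alpha$. Split $A$ and $C$ modulo $2$ as in (\ref{core}), and
apply (\ref{mixed}) in each class. The differences within a class are even gaps
of $A$. By (\ref{stair}), the even and odd diagrams have at most
$(\alpha^2-\beta'^2)/2$ and $\alpha^2/2$ elements, and $i(v)+j(v)\le\alpha$ whenever
neither term vanishes. There are two other possibilities.
\begin{itemize}
\item $v$ is odd and $i(v)=0$. Then $j(v)\le a-\alpha-\beta$.
\item $v$ is even and $j(v)=0$. By the maximality of $A$, $v+x$ is a gap of $C$ for
some $x\in A\cup\{v\}$, and $x$ must be odd. Adding $x$ to the even elements of $A$
below $v$ shows that $i(v)\le\alpha+\beta$.
\end{itemize}
Consequently
\begin{equation}\label{halves}
\begin{gathered}
s(A_0)+s(C_0)\le\alpha^2-\beta'^2+\beta'(\alpha+\beta),\qquad
s(A_1)\le\tfrac12\alpha^2+\alpha\beta,\\
s(A_1)+s(C_1)\le\alpha^2+\beta\max\{\alpha,a-\alpha-\beta\}.
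\end{gathered}
\end{equation}
Put $b=a-2\alpha\ge a/3$. By (\ref{core}), $S$ is $\frac12b^2+\frac12(b+\beta'-\beta)^2$
plus twice the sum of the four sizes. If $\beta\ge b$, this gives
$S\le a\kappa-\frac23a\beta+\frac12z^2\le\frac23\kappa^2$, which is excluded. So
$\beta<b$, and we get
$$S\le a\kappa-4a\alpha+8\alpha^2+\tfrac12z^2-2\beta^2-2\beta'^2.$$
In particular
$0<S-\frac23\kappa^2\le\frac13a^2-4a\alpha+8\alpha^2-\frac13a\beta-\frac{13}6\beta^2$.
The last expression is negative if $a/9\le\alpha\le a/3$, and also if $\alpha<a/9$
and $\beta\ge a/3-2\alpha$. This proves (ii) and the first three parts of (i).
Adding $u$ to the even elements of $A$ gives $(2a-u)/2-\alpha\le\alpha$, which is
the last part.

For (iii), let $O(x)$ count the odd elements of $A$ in $[0,x]$. Then
$O_*:=\int_0^{2a}O=\alpha^2+2s(A_1)$. Let $\Sigma$ be the sum of the odd elements of
$C$ in $[0,2a]$. Summing the odd and even gaps separately, we find
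\begin{align*}
s(A)&=(a^2-2a\alpha+O_*)+(\alpha^2+2s(A_0))-\tfrac12a^2,\\
s(C)&=(a^2-\Sigma)+((\alpha-\beta')^2+2s(C_0))-\tfrac12(a-z)^2.
\end{align*}
The set $T\cap[0,x]$ has at most $O(x)$ odd elements. Since the even elements of $T$
form a semigroup, it has no more even elements than $T\cap(u+2a-x,u+2a]$, and those
correspond to the odd elements of $C$ in $(2a-x,2a]$. Integrating, we obtain
$\int_0^{2a}N\le O_*+\Sigma$. Now (iii) follows from (\ref{halves}) and $\beta'\le\alpha$.
\end{proof}

Put $c=1/10$ if $\theta<3$, and $c=\min\{(3\theta+4)/72,\,1/4\}$ if $\theta\ge3$.
In both cases $10c\le\rho$.

\begin{lemma}\label{outer}
Either $D'\ge ce'^2$, or $\ep<e'/5$ and $T$ is $k$-structured at $u$ for a fixed
$k\ge2$. In the second case $\nu=u/k-\gamma+\xi$, and
\begin{gather}
I\le\tfrac k2\big((u/k-\gamma)^2+\gamma^2+\xi^2+\ep^2\big)+k\gamma(\xi+\ep),\label{Ik}\\
D'\ge\tfrac12\rho'\ep+\tfrac16u(\gamma+\xi).\label{Dk}
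\end{gather}
\end{lemma}
\begin{proof}
We may assume that $e'>0$, and in this proof we rescale to $e'=1$, keeping the values
of $c$ and $\theta$. Then $\rho'\ge\theta-1\ge10c$.

If $\ep\ge\nu$, then $N+R\le\min\{\ep,\nu+u-x\}$, and hence
$$D'\ge\tfrac12\rho'\nu+\tfrac14(1-3\nu)^2\ge\tfrac14-\tfrac1{36}((4-\theta)^+)^2\ge c.$$
Let $\ep<\nu$, and put $\Delta=u\nu/2-\int_0^uN\ge0$. For $0\le i\le\nu$ let $f(i)$
count the gaps of $T$ between its $i$th element and $u$. Then
$\int_0^\nu f=\int_0^uN-\nu^2/2=\rho'\nu/2-\Delta$ and
$\int R-\ep^2/2\le\rho'\ep-\int_0^\ep f$. As $f$ is nonincreasing,
\begin{equation}\label{DD}
D'\ge\tfrac12\rho'\ep+(1-\ep/\nu)\Delta.
\end{equation}
So $D'\ge c$ if $\ep\ge1/5$. The same holds if $\Delta\ge c\nu^2$, since
$5\ep+(1-3\ep)(1-2\ep)\ge1$. Assume from now on that $\ep<1/5$.

(A) \emph{$T$ is $k$-structured at $u$.} Then $k\le3u/(2\nu)$, so we may take $k$
fixed. Also $k\ne1$, because $u\le2\sigma\le2g(T)$. The multiples of $k$ contribute
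$\frac k2(u/k-\gamma)^2+ks(T/k)$ to $\int_0^uN$, and $s(T/k)\le\gamma^2/2$. At least
$n(x)=(x/k-\gamma)^+$ of them lie in $[0,x]$. Adding these to the largest
non-multiple in $T\cap[0,u-x]$ shows that this set has at most $(\xi-n(x))^+$
non-multiples. Moreover $R(x)\le(\ep-n(x))^+$. Integrating gives (\ref{Ik}). The
same estimate without $R$ gives
$$\Delta\ge\tfrac12u(\gamma+\xi)-k(\gamma^2+\gamma\xi+\tfrac12\xi^2)\ge\tfrac14u(\gamma+\xi),$$
and (\ref{Dk}) follows from (\ref{DD}).

(B) \emph{$T$ is not structured at $u$.} We show that $\Delta\ge c\nu^2$. Rescale to
$\nu=1$, and put $h=u/2\ge\theta/2$ and $K(x)=1-N(u-x)$. By Lemma \ref{dich},
$K\ge2N$ on $[0,h]$, and so $K(h)\ge2/3$. Thus
$$\Delta=J-\int_0^hN\ge J/2,\qquad\text{where}\quad
J=\int_0^hK=\sum_{x\in T\cap(h,2h]}(x-h).$$
Clearly $J\ge\frac12(\frac23)^2$, which suffices if $\theta<3$. Let $\theta\ge3$, and
let $\mu$ be the least positive element of $T$.

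Suppose that $\mu>3h/4$, and put $n=N(h)\le1/3$. The sums of two positive elements
of $T\cap[0,h]$ give $2n$ elements of $[3h/2,2h]$, which contribute at least
$nh+2n^2$ to $J$. The other $1-3n$ elements contribute at least $(1-3n)^2/2$. Since
$\int_0^hN\le nh/4$, we get $\Delta\ge\frac34n+2n^2+\frac12(1-3n)^2>\frac14$.

Suppose that $\mu\le3h/4$. Split $T\cap(h,2h]$ into classes modulo $\mu$. Each is an
arithmetic progression ending above $2h-\mu$. We claim that, for $v>0$, the classes
on which $x-h$ has mean at most $h/2-v$ contain at most $(h/2-2v)^+$ elements in all.
If $\mu=0$ in the limit, there are no such classes. Otherwise write $h=p\mu+d$ with
$0\le d<\mu$. A class starting at $h+y$ has $p+1$ elements and mean $y+(h-d)/2$ if
$y\le d$. It has $p$ elements and mean $y+(h-d-\mu)/2$ if $d<y\le\mu$. Its mean
exceeds $h/2$ if $y>\mu$. So the number in question is at most
$$(p+1)(d/2-v)^++p\,((\mu-d)/2-v)^+\le(h/2-2v)^+.$$
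For $p=1$ the last inequality uses $\mu-d\le h/2$. As $h\ge4/3$, the claim gives
$$J\ge\int_0^{h/2}\big(\tfrac23-(h/2-2v)^+\big)^+dv=\tfrac h6+\tfrac19.$$
Hence $\Delta\ge(3\theta+4)/72$.
\end{proof}

In the second case of Lemma \ref{outer}, put $\zeta=1-\theta/k+\gamma$, so that
$$k\zeta=k\xi+(k-2)a+(2k-2)\ep+kz.$$
Put also $L=(k-4)a+(2k-4)\ep+kz$ and
\begin{align*}
P={}&(\tfrac k2-\tfrac52+\tfrac4k)a^2+(k-3)az+\tfrac{k-1}2z^2\\
&+(2k-9+\tfrac8k)a\ep+(2k-4)\ep z+(\tfrac{3k}2-\tfrac{11}2+\tfrac4k)\ep^2.
\end{align*}
Substituting (\ref{Ik}) in (\ref{D1}) gives
$$D\ge\tfrac\theta2-\tfrac k2\big((\theta/k-\gamma)^2+\gamma^2+\zeta^2\big)
-k\gamma(\xi+\ep)+\xi L+P-S.$$
Subtract (\ref{dn}), and use $\theta\ge4k\gamma+2k\xi+2a+2\ep$ and $\xi+\ep\le\zeta$.
We obtain
\begin{align}
D-\delta_k&\ge\tfrac72k\gamma^2-\gamma(L+k\ep)+\xi L+P-S,\label{E1}\\
D-\delta_{2k}&\ge2a\zeta+\xi L+P-S.\label{E2}
\end{align}

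\subsection{The case $\theta\ge3$}
\begin{proof}[Proof (Theorem \ref{main}, $\theta\ge3$)]
Write $\theta=m+\tau$. Then
$$\delta_{2m}=\frac{\tau(m-\tau)}{2m},\qquad
\delta_{m+1}=\frac{(1-\tau)(m-1+2\tau)}{2m+2}.$$
The first increases on $[0,\frac12]$ and the second decreases on $[\frac12,1]$. It
follows that $\delta\le\min\{\frac14,\frac12(\theta-3)\}$, and that
$\delta\le\frac7{32}$ if $m=4$. Also $\delta\le c$; for $m=3$ use $\delta_6$ when
$\tau\le0.47$ and $\delta_4$ when $\tau\ge0.47$. Since $\delta_n$ is concave in $n$,
we have $\delta_n\ge\delta$ for $m<n\le2m$.

From (\ref{D2}) and $S\le a\kappa$ we get
\begin{equation}\label{D3}
D\ge D'+\tfrac12\kappa(\rho-1-\kappa)+(\nu+\kappa)z+\ep a.
\end{equation}
Suppose that $D'\ge ce'^2$. The function $c(1-\kappa)^2+\frac12\kappa(\rho-1-\kappa)$ is
concave, with values $c$ and $\frac12(\theta-3)$ at $0$ and $1$. So $D\ge\delta$. We may
therefore assume the second case of Lemma \ref{outer}. As $1\ge\theta/k-\gamma$ and
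$\gamma\le\theta/4k$, we have $k\ge\frac34\theta>2$.

\smallskip\noindent\emph{Case 1: $k\le m$.} Here $m<2k\le2m$. We have $L\ge-a$,
$\zeta\ge\xi+\frac13a+\frac43\ep+z$ and $P-a\kappa\ge-\frac23a^2-az-\frac13a\ep$. So
(\ref{E2}) gives $D\ge\delta_{2k}\ge\delta$.

\smallskip\noindent\emph{Case 2: $m<k\le2m$ and $k\ge5$.} By (\ref{E1}),
$D-\delta_k\ge Q-S$, where $Q=P-(L+k\ep)^2/14k$. All coefficients of the form $Q$ are
positive. For $k\ge6$ those of $a^2$ and $az$ exceed $1$, so $Q\ge a\kappa\ge S$. For
$k=5$ we have
$$Q\ge\tfrac{11}{14}a^2+\tfrac{13}7az+\tfrac{23}{14}z^2\ge\tfrac23\kappa^2.$$
If $S>\frac23\kappa^2$, note that $\alpha+\beta\ge a/5$ by (\ref{ab}). Lemma
\ref{middle}(ii) then gives
$$Q-S\ge3a(a/5-z)^++\tfrac67az+\tfrac{23}{14}z^2-\tfrac3{14}a^2.$$
This is smallest at $z=a/5$, where it is positive.

\smallskip\noindent\emph{Case 3: $k=4$ and $m=3$.} Here $\zeta\le\gamma+\frac14$.
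Suppose first that $\gamma\ge1/10$. Then $\zeta\le\frac72\gamma$, that is,
$a+2z\le7\gamma-3\ep$. By (\ref{ab}) we have $\alpha+\beta\ge a/2$, so
$S\le\frac23\kappa^2$ by Lemma \ref{middle}(i). Using $z\le a$, (\ref{E1}) gives
\begin{align*}
D-\delta_4&\ge14\gamma^2-\gamma(8\ep+4z)-\tfrac16a(a+2z)+\tfrac32\ep^2\\
&\ge14\gamma^2-8\gamma\ep-\tfrac{31}{18}\gamma(a+2z)+\tfrac32\ep^2
\ge\tfrac{35}{18}\gamma^2-\tfrac{17}6\gamma\ep+\tfrac32\ep^2\ge0.
\end{align*}

Now let $\gamma\le1/10$. Let $g_i$ count the gaps of $H$ in the class $i$ modulo $8$.
Adding the least element of one class to another class gives $g_{i+j}\le g_i+g_j$.
Put $\xi_i=\theta/4-g_i\ge0$ for $i=2,4,6$; these numbers have sum $\zeta$. Put
$h_i=\theta/8-g_i$ for odd $i$; these have sum $0$. Write $h_1,h_5=v\pm x$ and
$h_3,h_7=-v\pm y$. From $\xi_{i+j}\ge h_i+h_j$ we get
$$\xi_2\ge\max\{2v+2|x|,-2v\},\quad\xi_6\ge\max\{2|y|-2v,2v\},\quad\xi_4\ge|x+y|.$$
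By symmetry let $v\ge0$. Then $\xi_6\ge\max\{2v,|y|\}$, so $\xi_2\xi_6\ge4v^2+2|xy|$.
Also $\xi_4(\xi_2+\xi_6)\ge(x+y)^2$. As $\sum h_i^2=4v^2+2x^2+2y^2$, it follows that
$\sum\xi_i^2+\sum h_i^2\le\zeta^2$. Each of the eight classes has size at most
$\gamma^2/2$. So (\ref{core}), applied to $T$ and $M$ with $k=4$, gives
$$\Lambda\le2\big((\theta/4-\gamma)^2+\zeta^2\big)-\tfrac12+16\gamma^2.$$
By (\ref{dn}) this means that $D-\delta_4\ge\gamma(2\theta-4-20\gamma)\ge0$.

\smallskip\noindent\emph{Case 4: $k>2m$.} Put $\lambda=(4m-1)/3\ge\rho$. From
$\nu\le3u/2k$ we get $\lambda\nu\le\rho'$, that is,
$2\lambda\ep\ge\lambda-\rho-(\lambda-1)\kappa-2z$. Moreover $D'+\ep a\ge\rho\ep/2$ by
(\ref{Dk}), and $\nu+\kappa\ge3/5$. So (\ref{D3}) gives
$$D\ge\psi(\kappa):=\frac\rho{4\lambda}\big(\lambda-\rho-(\lambda-1)\kappa\big)^+
+\frac\kappa2(\rho-1-\kappa).$$
The function $\psi$ is concave on each side of
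$\kappa_0=(m+2-3\tau)/(4m-4)\in[\frac14,\frac58]$. We have
$\psi(1)=\frac12(\theta-3)\ge\delta$ and
$$\psi(0)=\frac{(m-1+\tau)(m+2-3\tau)}{16m-4},\qquad\psi(\kappa_0)\ge\frac{4m-9}{32}.$$
If $m\ge5$, both values exceed $\frac14$. If $m=4$, then $\psi(\kappa_0)\ge\frac7{32}$;
further $\psi(0)>\frac14$ for $\tau\le\frac12$, and $\psi(0)\ge\frac15\ge\delta_5$ for
$\tau\ge\frac12$. If $m=3$, then
$$\psi(0)=\tfrac1{44}(2+\tau)(5-3\tau),\qquad
\psi(\kappa_0)=\tfrac1{128}(3+11\tau)(5-3\tau).$$
For $\tau\le0.45$ both are at least $\delta_6=\tau(3-\tau)/6$. For $\tau\ge0.45$ we have
$\psi(\kappa_0)\ge\psi(0)\ge\delta_4=(1-\tau^2)/4$. In all cases $\psi\ge\delta$ on $[0,1]$.
\end{proof}

\subsection{The case $\theta<3$}
\begin{proof}[Proof (Theorem \ref{main}, $\theta<3$)]
Here $\theta=3-t$ with $0<t\le1$, and $\delta\le\min\{\frac3{32},\frac13(\sigma-1)\}$.

\smallskip\noindent\emph{Case 1: $S\le\frac23\kappa^2$.} Put
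$\phi(\kappa)=\frac12(1-t)\kappa-\frac16\kappa^2$. Then $\delta=\min\{\phi(1),\phi(t)\}$,
and $D\ge D'+\nu z+\phi(\kappa)$ by (\ref{D2}). Since $D'\ge0$ and $\phi$ is concave,
we are done if $\kappa\ge t$. We are also done if $D'+\nu z\ge e'^2/10$, because
$(1-\kappa)^2/10+\phi(\kappa)$ is concave.

So we may assume that $x:=t-\kappa>0$ and that the second case of Lemma \ref{outer}
holds. Put $b=\rho-\kappa=2e'-x$. Then $e'\le b<2e'$, $\rho'=b+2z$, $\nu\ge\frac35e'$ and
$u\ge b+\frac35e'$. Note that $\gamma+\xi\ge|\nu-u/k|$.

If $k\ge4$, then $4(\gamma+\xi)\ge3e'-b-6\ep-2z$, and (\ref{Dk}) gives
$$D'+\nu z\ge\tfrac1{24}(b+\tfrac35e')(3e'-b)\ge\tfrac1{10}e'^2.$$

If $k=2$, then $2(\gamma+\xi)\ge e'-x$, and (\ref{Dk}) gives
$$D'\ge\tfrac1{12}(\tfrac{13}5e'-x)(e'-x)\ge\tfrac12xe'-\tfrac23x^2.$$
Hence $D\ge\phi(t)+x\kappa/3$.

If $k=3$, then $\phi(t)=\delta_3-t^2/3$ and $t=a+3y$, where $y=\xi-\gamma+\frac43\ep+z$.
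Since $t>\kappa$, we have $3y>z$. Also $5\ep+3z\le\frac{15}4(\gamma+y)$. So (\ref{E1}) gives
\begin{align*}
D-\phi(t)&\ge a(y+\ep-z/3)+\tfrac{21}2\gamma^2-\gamma(5\ep+3z)+3y^2\\
&\ge\tfrac{27}4\gamma^2-\tfrac{15}4\gamma y+3y^2\ge0.
\end{align*}

\smallskip\noindent\emph{Case 2: $S>\frac23\kappa^2$.} We first show that $T$ is not
structured at $\theta=2\sigma$. Suppose that it is $k$-structured there. Then
$1=N(\theta)\le3\theta/2k$, so $2\le k\le4$. If $u\ge\sigma$, then (\ref{ab}) gives
$\alpha+\beta\ge a/3$. If $u<\sigma$, then $k$ divides the odd number $u$, so $k=3$ and
$A\cap[0,\sigma-u]\subseteq3\N$. Hence $\sigma-u\le3\alpha$, and (\ref{ab}) gives
$\alpha+\beta\ge(2a-3\alpha)/6$. Both conclusions contradict Lemma \ref{middle}(i).
By Lemma \ref{dich},
\begin{equation}\label{un}
2N(x)+N(\theta-x)\le1\qquad(0\le x\le\sigma).
\end{equation}

Put $N^*=\max\{N,\ep\}\ge N+R$, and define
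$$Y=\begin{cases}\int_{2a}^u(N^*-\frac13)&\text{if }u\ge2a,\\
(2a-u)(\frac13-\nu-\ep)&\text{if }u<2a.\end{cases}$$
In both cases $I-\int_0^{2a}N\le2a\ep+Y+(u-2a)/3$. Insert this and Lemma
\ref{middle}(iii) in (\ref{D1}), and use $\nu+z=1-a-2\ep$. The result is
$$D\ge\tfrac13(\sigma-1)+\Gamma+G-Y,$$
where
$$\Gamma=\tfrac13-\tfrac23a+\tfrac12a^2-(\tfrac43-a)\ep+\tfrac52\ep^2
\ge\tfrac1{18}+\tfrac25(a-\tfrac12)^2.$$
It suffices to show that $Y-G\le\Gamma+\frac13(\sigma-\frac43)^+$, for then
$D\ge\min\{\frac13(\sigma-1),\frac19\}\ge\delta$.

(A) \emph{$u<2a$.} We have $\frac13-\nu-\ep\le\frac12\kappa-\frac16$. So either $Y\le0$ or,
by Lemma \ref{middle}(i),
$$Y-G\le\alpha(2\kappa-\tfrac23)-G\le\alpha(10\alpha+8\beta-\tfrac23)
\le\alpha(\tfrac83a-6\alpha-\tfrac23).$$
Recall that $\alpha\le a/9$. For $a\le\frac12$ the last expression is at most
$\frac1{27}<\Gamma$. For $a\ge\frac12$ it is at most $\frac a9(2a-\frac23)$, and $\Gamma$
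exceeds this by at least $(24a^2-44a+21)/135>0$.

(B) \emph{$u\ge2a$ and $\ep\ge\frac13$.} Then $N^*=\ep$ on $[0,u]$, so
$Y=(\ep-\frac13)(2\sigma-4a-2\ep)$. As a function of $\sigma$ this has slope in
$[0,\frac13]$, so it is enough to take $\sigma=\frac43$. With $x=\ep-\frac13$ and
$y=\frac13-a\in[0,\frac13]$ we then have
$$\Gamma-Y=\tfrac19+\tfrac12y^2-5xy+\tfrac92x^2\ge\tfrac19-\tfrac89y^2>0.$$

(C) \emph{$u\ge2a$ and $\ep<\frac13$.} By (\ref{un}), $N^*\le\frac13$ on $[0,\sigma]$. Put
$v=\frac23-a-2\ep\ge\nu-\frac13$. If $v\le0$ then $Y\le0$, so let $v>0$. For
$\sigma\le x\le u$ we have $N^*(x)-\frac13\le\min\{v,x-\sigma\}$. We also have
$N^*(x)+2N^*(\theta-x)\le1$, by (\ref{un}) and $\max\{\nu,\ep\}\le1-2\ep$. Pairing $x$
with $\theta-x\ge2a$ gives
$$Y\le\frac12\int_0^{(\sigma-2a-2\ep)^+}\min\{v,y\}\,dy.$$
Again the slope in $\sigma$ lies in $[0,\frac13]$. At $\sigma=\frac43$ the right-hand
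side is $\frac12v(\frac23-a)+\frac14v^2$. Since $a\le\frac23$, the number $\Gamma$ exceeds
it by
$$\tfrac13a-\tfrac14a^2-a\ep+\tfrac32\ep^2\ge\tfrac13a-\tfrac5{12}a^2\ge0.$$
This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Weierstrass weights}
Let $X\to Y$ be a double covering of smooth projective complex curves, ramified at a
point $P$ over $Q$. Taking traces shows that the set $T$ attached to the
Weierstrass semigroup $H(P)$ is $H(Q)$. So $Y$ has genus $\rho$, and $g\ge2\rho$ by
the Riemann--Hurwitz formula. Thus Theorem \ref{exact} bounds the weight of $P$ for
every such covering.

\begin{theorem}
Every semigroup in Remark \ref{sharp} is the Weierstrass semigroup at a ramification
point of a double covering of a curve of genus $\rho$.
\end{theorem}
\begin{proof}
We take $X:y^2=f$, where the only pole of $f$ is at $Q$ and has odd order $u$. Then
$u\in H(P)$. If $f$ has $2n+1$ zeros of odd order, then $g=2\rho+n$.

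For (i) with $g\ge3\rho$, take $(Y,Q)$ with $H(Q)=\langle2,2\rho+1\rangle$, and let $f$
be general with $u=2g-4\rho+1$. For (ii), take $Y:v^3=h(x)$ with $h$ squarefree of
degree $\rho+1$, and let $f$ be a general polynomial in $x$ of degree
$(2g-4\rho+1)/3$. In both cases the zeros of $f$ are simple and $X$ has genus $g$.
The set $M$ contains $(g-2\rho)+T$, and equals it because both have $\sigma$ gaps.

For (i) with $g<3\rho$, choose polynomials $b,c$ of degrees $\rho-q$ and $2q+1$ with
$bc$ squarefree. Let $Y$ be $v^2=\lambda^2+b(x)^2c(x)$ with $\lambda$ a general
constant, and let $f=v-\lambda$. Then $u=2\rho+1$, and $f$ has $\rho-q$ double zeros
and $2q+1$ simple ones. So $X$ has genus $g$. Here $T=\langle2,2\rho+1\rangle$, and $M$
is a $T$-module with minimum $\rho$ and $\rho+q$ gaps. Hence
$M=\rho+\langle2,2q+1\rangle$.
\end{proof}
So the bound of Theorem \ref{exact} is the exact maximum for double coverings
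whenever its first term is the larger one, and whenever the congruences of Remark
\ref{sharp}(ii) hold.

\end{document}
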